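# The injective norm of a subgaussian tensor, by completing the square

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a half-page proof of Aden-Ali's bound on the expected $\ell_p$ injective norm of a subgaussian tensor series, with the same constant and in full generality. The proof is an induction on the order of the tensor. The base case is the definition of a subgaussian vector, and the inductive step is the formula for a Gaussian integral.

## 1. The theorem and its earlier proofs

Let $T=\sum_{k=1}^n\xi_kT_k$, where the $T_k$ are deterministic $r$-linear forms on $\mathbb R^{d_1}\times\dots\times\mathbb R^{d_r}$. The $\xi_k$ are independent, centered and subgaussian, meaning that $\mathbb Ee^{\lambda\xi_k}\le e^{\lambda^2/2}$ for all real $\lambda$. We use only the consequence

$$
\mathbb E\exp\big(\langle\xi,a\rangle-\tfrac12|a|^2\big)\le1\qquad(a\in\mathbb R^n).\tag{1}
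$$

Here $|\cdot|$ is the Euclidean norm. For $x=(x_1,\dots,x_r)$ we write $|x|^2=\sum_t|x_t|^2$.

Fix $p\ge2$ and let $B=B_p^{d_1}\times\dots\times B_p^{d_r}$ be the product of the unit $\ell_p$ balls. The $\ell_p$ injective norm is $\|T\|=\max_{x\in B}T(x)$.

Collect the $T_k$ into one $\mathbb R^n$-valued multilinear map $A=(T_1,\dots,T_n)$, so that $T(x)=\langle\xi,A(x)\rangle$. For $I\subseteq[r]=\{1,\dots,r\}$, put

$$
S_I(A,x)=\sum_z|A(z_1,\dots,z_r)|^2,
$$

where $z_t$ runs over the standard basis $(e_i)$ of $\mathbb R^{d_t}$ for $t\in I$, and $z_t=x_t$ for $t\notin I$. Equivalently, contract each $T_k$ with the vectors $x_t$, $t\notin I$, and add up the squared Frobenius norms. The variance parameters of [1] are

$$
\sigma_\ell^2=\max_{x\in B}\sum_{|I|=\ell}S_I(A,x),\qquad 0\le\ell\le r.
$$

**Theorem 1** (Aden-Ali [1, Theorem 1.2]). *For every $p\ge2$ and $\beta>0$,*

$$
\mathbb E\|T\|\le\sqrt{\Big(\sum_{\ell=0}^r\beta^{1-\ell}\sigma_\ell^2\Big)\sum_{t=1}^rd_t^{1-2/p}}.
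$$

### Earlier proofs

For Gaussian coefficients and $p=2$, Latała [2] proved a bound of this kind by chaining, as the main step in his moment estimates for Gaussian chaoses. Lehec [3] simplified that argument using generic chaining. Bandeira, Gopi, Jiang, Lucca and Rothvoss [4] treated $2\le p<\infty$ by covering numbers, with an extra logarithmic factor.

The simplest previous proof that I know is Aden-Ali's. It has four ingredients:

1. the representation of $T(x)$ as an average of $T$ under a Gaussian measure shifted to $x$;
2. the PAC-Bayesian lemma, derived from the Donsker–Varadhan formula;
3. the relative entropy of the shifted Gaussian measures;
4. an expansion of the second moment of a non-centered chaos of order $r$ [1, Proposition 3.1].

Wang [5, Lemma 6.2] adapts this argument directly to moments, and Meller [6, Proposition 3.2] adapts it to other coefficient laws. Both keep the Gaussian shifts and the second-moment expansion. One can merge items 2 and 3 into a change of density followed by Jensen's inequality, but items 1 and 4 are then still needed.

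### What is new

The proof below needs none of these four ingredients. Fix $\beta>0$ and define

$$
V_A(x)=\sum_{I\subseteq[r]}\beta^{-|I|}S_I(A,x),\qquad
H_A(x)=\langle\xi,A(x)\rangle-\tfrac12V_A(x)-\tfrac\beta2|x|^2 .
$$

The new observation is that the following stronger statement can be proved directly by induction on $r$.

**Theorem 2.** *Suppose that $\xi$ satisfies (1). For every $r\ge0$ and every $r$-linear map $A$ with values in $\mathbb R^n$,*

$$
\mathbb E\sup_x e^{H_A(x)}\le1,
$$

*where the supremum is over all of $\mathbb R^{d_1}\times\dots\times\mathbb R^{d_r}$.*

The exponent is quadratic in the last argument $x_r$. Maximizing over $x_r$ is therefore the same as integrating over it, up to a determinant. The terms of $V_A$ with $r\in I$ add up to the trace that bounds the logarithm of this determinant.

Replacing a maximum by a Gaussian integral is the classical method of mixtures [7, 8], and the case $r=1$ of Theorem 2 follows from the standard inequality obtained that way. Dartois and McKenna [9, Section 2.3] use an induction over arguments to compare $T(x)^{2k}$ with a Gaussian moment. Unrolled, our induction bounds the supremum by the same Gaussian mixture that is implicit in [1], and Theorem 2 could also be extracted from that paper's method. The contribution here is the direct proof.

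## 2. The proof

We use one fact from calculus. Let $h$ be a polynomial of degree at most two on $\mathbb R^d$ with Hessian $-Q$, where $Q$ is positive semidefinite. Let $g\sim N(0,\beta^{-1}\mathrm{Id})$. Then

$$
\mathbb E_g e^{h(g)}
=\frac{\max_y e^{h(y)-\frac\beta2|y|^2}}{\sqrt{\det(\mathrm{Id}+Q/\beta)}}
\ \ge\ \max_y\, e^{h(y)-\frac\beta2|y|^2-\frac1{2\beta}\operatorname{tr}Q}.\tag{2}
$$

For the equality, complete the square,
$$h(y)-\tfrac\beta2|y|^2=m-\tfrac12(y-y_0)^{\mathsf T}(\beta\,\mathrm{Id}+Q)(y-y_0),$$
and integrate. For the inequality, apply $1+s\le e^s$ to the eigenvalues of $Q/\beta$.

**Proof of Theorem 2.** If $r=0$, then $A$ is a vector in $\mathbb R^n$ and $H_A=\langle\xi,A\rangle-\frac12|A|^2$. The claim is (1).

Let $r\ge1$. Write $x=(u,y)$ with $y=x_r$, and let $A^y=A(\,\cdot\,,y)$, a multilinear map of order $r-1$. Fix $\xi$ and $u$. Since $V_{A^y}(u)$ is a sum of squares of linear functions of $y$, it equals $y^{\mathsf T}Qy$ for a positive semidefinite matrix $Q$. Splitting the sets $I$ according to whether they contain $r$ gives

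$$
V_A(u,y)=V_{A^y}(u)+\frac1\beta\sum_{i=1}^{d_r}V_{A^{e_i}}(u)=V_{A^y}(u)+\frac1\beta\operatorname{tr}Q .
$$

Hence

$$
H_A(u,y)=H_{A^y}(u)-\tfrac\beta2|y|^2-\tfrac1{2\beta}\operatorname{tr}Q .
$$

The function $h(y)=H_{A^y}(u)$ is quadratic with Hessian $-Q$, so (2) says that

$$
\max_y e^{H_A(u,y)}\le\mathbb E_g\,e^{H_{A^g}(u)}.
$$

The law of $g$ depends on neither $u$ nor $\xi$. Take the supremum over $u$, average over $\xi$, and apply the induction hypothesis to $A^g$ for each fixed $g$:

$$
\mathbb E_\xi\sup_{u,y}e^{H_A(u,y)}\le\mathbb E_g\,\mathbb E_\xi\sup_u e^{H_{A^g}(u)}\le1 .
$$

Tonelli's theorem justifies the exchange, since by continuity the suprema may be taken over rational points. ∎

**Proof of Theorem 1.** Put

$$
v=\sum_{\ell=0}^r\beta^{-\ell}\sigma_\ell^2,\qquad D=\sum_{t=1}^rd_t^{1-2/p}.
$$

For $x\in B$ we have $V_A(x)\le v$ by definition, and $|x|^2\le D$ by Hölder's inequality. For $\lambda>0$, Jensen's inequality and Theorem 2 applied to $\lambda A$ give

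$$
e^{\lambda\mathbb E\|T\|}\le\mathbb Ee^{\lambda\|T\|}\le e^{(\lambda^2v+\beta D)/2}.\tag{3}
$$

Thus $\mathbb E\|T\|\le\inf_{\lambda>0}\frac12(\lambda v+\beta D/\lambda)=\sqrt{\beta vD}$, which is the stated bound. ∎

## 3. Complements

Nothing in this section is needed for Theorem 1.

**Tails.** Markov's inequality applied to (3), with the best $\lambda$, gives

$$
\mathbb P\Big(\|T\|>\sqrt{v(\beta D+2s)}\Big)\le e^{-s}\qquad(s\ge0).
$$

**A sharper bound.** Changing the variance of $g$ in the same induction gives

$$
\mathbb E\|T\|\le\sqrt{v\sum_{t=1}^r d_t\log\big(1+\beta d_t^{-2/p}\big)}.\tag{4}
$$

This improves Theorem 1, because $\log(1+s)<s$ for $s>0$.

To prove (4), set

$$
\alpha_t=\frac{\beta}{1+\beta d_t^{-2/p}},\qquad
c_t(y)=\alpha_t|y|^2+d_t\Big(\log\frac\beta{\alpha_t}+\frac{\alpha_t}\beta-1\Big).
$$

In the $t$-th argument, take $g\sim N(0,\alpha_t^{-1}\mathrm{Id})$. The equality in (2) then holds with $\alpha_t$ in place of $\beta$. Each eigenvalue $q$ of $Q$ satisfies

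$$
\log\Big(1+\frac q{\alpha_t}\Big)=\log\frac\beta{\alpha_t}+\log\frac{\alpha_t+q}\beta\le\log\frac\beta{\alpha_t}+\frac{\alpha_t}\beta-1+\frac q\beta .
$$

Consequently,

$$
\mathbb E_ge^{h(g)}\ge\max_y e^{h(y)-\frac12c_t(y)-\frac1{2\beta}\operatorname{tr}Q}.
$$

With this in place of (2), the induction proves Theorem 2 with $\sum_tc_t(x_t)$ in place of $\beta|x|^2$. For $y\in B_p^{d_t}$ we have $\alpha_t|y|^2+d_t\alpha_t/\beta\le d_t$, and so $c_t(y)\le d_t\log(1+\beta d_t^{-2/p})$. Thus (3) holds with the sum of these bounds in place of $\beta D$. Optimizing $\lambda$ proves (4).

For example, let $p=2$ and let $T\in(\mathbb R^d)^{\otimes r}$ have independent subgaussian entries. Then $\sigma_\ell^2=\binom r\ell d^\ell$ and $v=(1+d/\beta)^r$. The bound in Theorem 1 is at least $r\sqrt d$ for every $\beta$. Taking $\beta=dr\log r$ in (4) gives $(1+o(1))\sqrt{dr\log r}$ as $r\to\infty$. This is the order obtained for this particular model in [9, 10].

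**The subgaussian convention.** A footnote in [1] states the moment generating function bound only for $\lambda>0$. The proof there applies it to coefficients of both signs, so the standard two-sided definition used here is the intended one.
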